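# Causal bandits with an unknown graph: regret bounds for arbitrary families of interventions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In many experiments only some interventions can be carried out, the causal graph is unknown, and the aim is to find the intervention with the largest expected reward. We consider $p$ discrete variables with at most $d$ parents each, hidden confounding within groups of at most $\ell$ variables, and an arbitrary family of $N$ permitted hard or soft interventions. We give a strategy whose regret after $T$ rounds is of order $\sqrt{p^{\ell(d+1)}\,T\log(NT)}$, up to a term polynomial in $p$ and $\log T$, and we prove that the exponent $\ell(d+1)$ is optimal for $d\ge2$. The regret is thus polynomial in $p$ for every family, although $N$ may be exponential. We assume neither faithfulness nor positivity, and the graph need not be identifiable. The method embeds all graphs and all interventions in one exponential family and averages over graphs in its natural parameters.

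Keywords: Causal inference; Interventions; Bandit problem; Exponential family; Hidden variables; Minimax regret

## 1 Introduction

A causal model links the distributions that arise under different interventions, so that data from one experiment are informative about many others. The causal bandit problem of Lattimore et al. (2016) asks how much this helps in sequential decisions. A learner repeatedly chooses an intervention from a given family, observes all variables and collects a reward. Ignoring the causal model leads to regret of order $\sqrt{NT}$ for $N$ interventions and $T$ rounds. This is of little use when interventions can be combined and $N$ is exponential in the number of variables.

Lattimore et al. (2016) allowed an arbitrary family of interventions, but assumed the graph to be known and left the unknown case open. The natural remedy is to learn the graph first. This requires suitable interventions to be permitted and their effects to be detectable. In biology, for example, some genes can be knocked out while many measured quantities cannot be manipulated at all. Then even the causal order may be unidentifiable.

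We show that the unknown-graph problem has polynomial regret for every family of interventions, provided that parent sets and confounded groups have bounded size. For long horizons, we determine the worst-case minimax regret up to a factor $\sqrt{\log(NT)}$.

Our starting point is the joint likelihood of Hauser and Bühlmann (2015). They describe all Gaussian interventional distributions by one set of parameters, and decompose the likelihood into local terms that pool data across interventions. By treating the intervention as random, they place the models of all directed acyclic graphs (DAGs) in one exponential family, and deduce that BIC is consistent. We use the same embedding without selecting a graph. Locality makes the dimension of the family polynomial in $p$, regardless of $N$. In this linear space we can average models with incompatible causal orders, design experiments around the average, and correct its error by a linear statistic.

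#### Relation to other work

For a known graph, general families of interventions were treated by Yabe et al. (2018), and Sawarni et al. (2023) obtained further bounds by using covering interventions. Acharya et al. (2018) learn models with bounded in-degree and bounded confounded groups when any intervention may be performed.

Results for an unknown graph concern particular families or particular mechanisms. Lu et al. (2021) and Konobeev et al. (2023) locate parents of the reward by single-variable interventions. Elahi et al. (2024) allow hidden variables, and learn part of the graph in an initial phase with interventions of their choice. Malek et al. (2023) assume an additive outcome, while Yan and Tajer (2024) and Zhao and Zhou (2025) assume linear equations.

Two papers are closest to ours. Feng et al. (2023) prove an exponential lower bound for binary models with unbounded in-degree. For generalized linear mechanisms they obtain the rate $\sqrt T$ under a lower bound on the edge weights, and for linear mechanisms the rate $T^{2/3}$ without it. Their family must contain all single-variable interventions. Shahverdikondori et al. (2026) give nearly matching bounds when there is no confounding and the family consists of all hard interventions up to a given size. For that family their bounds are sharper than ours, but the argument does not apply to other families. For an arbitrary family and unrestricted mechanisms, we know of no earlier bound better than $\sqrt{NT}$, even for DAGs of in-degree two without hidden variables.

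## 2 Sequential interventional data and the joint likelihood

### 2.1 A discrete causal model

Let $X_1,\dots,X_p$ take values in $\{0,\dots,K-1\}$, where $K\ge2$. A model $\theta$ consists of:

- a DAG on $\{1,\dots,p\}$ with $|\mathrm{pa}(k)|\le d$ for all $k$;
- a partition of the vertices into blocks $C$ with $|C|\le\ell$;
- independent noise variables $U_C$, one per block, with arbitrary distributions;
- for each vertex $k$, arbitrary functions $f_{k,1},\dots,f_{k,J}$, called its mechanisms.

When mechanism $j$ is in force at a vertex $k\in C$, we have

$$X_k=f_{k,j}(X_{\mathrm{pa}(k)},U_C). \tag{1}$$

The first mechanism is the natural one, and the others describe soft interventions with unknown effect. Hidden confounding may occur within each block. The case $\ell=J=1$ is the usual causal Bayesian network.

We denote the class of these models by $\mathcal M$ and put

$$m=\ell(d+1).$$

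Throughout, $d,\ell,J\ge1$, $p\ge m$ and $T\ge2$. The learner knows $p,K,J,d,\ell$ and $T$, but none of the four components of $\theta$.

### 2.2 Interventions and regret

An intervention $a$ either forces $X_k$ to a specified value or selects one of its mechanisms, for each vertex $k$. We write $j_k(a)=0$ in the first case, and let $j_k(a)\in\{1,\dots,J\}$ be the selected mechanism in the second. The learner is given a family $\mathcal A$ of $N$ interventions, so that $N\le(K+J)^p$. The family need not contain the observational setting.

In round $t$ the learner chooses $A_t\in\mathcal A$ and observes a fresh sample $X^{(t)}$ under this intervention. The reward is $r(A_t,X^{(t)})$, where $r$ is a known function with values in $[0,1]$. The standard choice is the value of a designated binary variable. With $\mu(a)$ the mean reward of $a$ and $\mu^*=\max_a\mu(a)$, the regret is

$$\mathrm{Reg}_T=\mathbb E\sum_{t=1}^T\big(\mu^*-\mu(A_t)\big).$$

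If the learner recommends an intervention $\hat a$ after round $T$, its simple regret is $\mu^*-\mathbb E\mu(\hat a)$. Recommending $A_t$ for a uniformly random $t$ gives simple regret $\mathrm{Reg}_T/T$. It therefore suffices to prove upper bounds for the regret and lower bounds for the simple regret.

### 2.3 The likelihood when the graph is unknown

Let $\mathcal Z_a$ be the set of pairs $z=(a,x)$ such that $x$ agrees with the values forced by $a$, and let $\mathcal Z=\bigcup_{a\in\mathcal A}\mathcal Z_a$. We write $P_\theta(z)$ for the probability of $X=x$ under $a$. By acyclicity, $X=x$ holds exactly when $x$ solves all equations (1) that are in force. Independence of the noise variables then gives

$$P_\theta(a,x)=\prod_CQ_C(a,x), \tag{2}$$

$$Q_C(a,x)=\mathbb P\big[f_{k,j_k(a)}(x_{\mathrm{pa}(k)},U_C)=x_k\ \text{ for all }k\in C\text{ with }j_k(a)\ne0\big].$$

For hard interventions this is the factorization of Tian and Pearl (2002); see also Cooper and Yoo (1999) for $\ell=1$.

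The factor $Q_C$ depends only on the pairs $(j_k(a),x_k)$ with $k\in C\cup\mathrm{pa}(C)$, a set of at most $m$ vertices. Let $V$ be the linear span of all functions on $\mathcal Z$ that depend on at most $m$ such pairs. Then

$$\dim V\le D:=\binom pm\big(K(J+1)\big)^m. \tag{3}$$

If all factors in (2) are positive, then $\log P_\theta\in V$. Hence one space contains the log-likelihoods of all graphs, jointly for all interventions.

## 3 Regret minimization with an unknown graph

### 3.1 Upper and lower bounds

Below, $c_1,c_2,\dots$ are positive constants that depend only on $K,J,d$ and $\ell$.

**Theorem 1.** *For every family $\mathcal A$ of $N$ interventions and every reward function, there is a strategy such that, for all $\theta\in\mathcal M$,*

$$\mathrm{Reg}_T\le155\sqrt{DT\log(3NT^2)}+c_1\,p^2D\log^3(pT).$$

**Theorem 2.** *Let $d\ge2$, $p\ge2m$ and $N\ge2$. There are a family of at most $N$ hard interventions and a binary reward variable, on which none of them intervenes, with the following property. For every strategy, some $\theta\in\mathcal M$ has simple regret at least*

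$$\frac1{32}\min\Big\{1,\sqrt{\min\{N,(p/2m)^m\}/T}\Big\}.$$

Let $\mathfrak R(p,N,T)$ be the largest minimax regret over $\mathcal M$ among all reward functions and all families of at most $N$ interventions.

**Corollary 3.** *Let $d\ge2$, $p\ge2m$, $N\ge2$ and $T\ge p^{m+4}\log^6(pT)$. Then*

$$c_2\sqrt{T\min\{N,p^m\}}\;\le\;\mathfrak R(p,N,T)\;\le\;c_3\sqrt{T\min\{N,\,p^m\log(NT)\}}.$$

*The same bounds, divided by $T$, hold for the simple regret.*

Proofs are given in Sections 5.5 and 5.6.

**Remark 1.** If $N$ is polynomial in $p$, the bounds match up to a logarithmic factor. For exponentially large families, $\log N=O(p)$, and we show only that the exponent of $p$ in the regret lies between $m/2$ and $(m+1)/2$. Bounds on both $d$ and $\ell$ are necessary: for $m=p/4$, the quantity $(p/2m)^m$ equals $2^{p/4}$, whichever of the two is large.

**Remark 2.** If the graph and the blocks are known, at most $p$ sets $C\cup\mathrm{pa}(C)$ are needed to span $V$. The same proof then gives Theorem 1 with $D=p(K(J+1))^m$. For bounded in-degree, the leading term of the simple regret is of order $\sqrt{p\log(NT)/T}$, compared with $\sqrt{p^2\log(NT)/T}$ in Yabe et al. (2018).

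**Example 1.** Take binary variables with $d=2$ and $\ell=J=1$. Suppose that half of them can be knocked out in any combination, while the others, including the reward, can only be observed. The classical bound is of order $2^{p/4}\sqrt T$. The leading term in Theorem 1 is $O(p^2\sqrt{T\log T})$. If at most $s$ simultaneous knock-outs are allowed, it is $O(\sqrt{s\,p^3\,T\log(pT)})$.

### 3.2 Estimation of the mean rewards

The main step is to estimate all mean rewards at once. We formulate it for a finite set $\Theta$ of positive functions $P_\theta$ on $\mathcal Z$, each summing to one on every $\mathcal Z_a$, under the following assumptions.

**(A1)** All functions $\log P_\theta$ lie in a linear space $V$ of dimension at most $D$, where $D\ge1$.

**(A2)** For some $L\ge1$, $|\log P_\theta-\log P_{\theta'}|\le L$ for all $\theta,\theta'\in\Theta$.

**(A3)** The data are generated by a member $P_0$ of $\Theta$.

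These assumptions do not restrict the causal model, because Lemma 5 approximates all of $\mathcal M$ by such a set.

Given a nonempty $\mathcal B\subseteq\mathcal A$, we carry out three steps in each round $t=1,\dots,n$. We write $Z_t=(A_t,X^{(t)})$.

*Step 1: averaging.* Form the probability weights $\rho_t(\theta)\propto\prod_{s<t}P_\theta(Z_s)^{1/2}$ on $\Theta$, and define $G_t$ by

$$\log G_t=\sum_\theta\rho_t(\theta)\log P_\theta. \tag{4}$$

For a function $h$ on $\mathcal Z$ and a distribution $\pi$ on $\mathcal B$, put

$$\langle h\rangle_a=\sum_{z\in\mathcal Z_a}h(z)G_t(z),\qquad\langle h\rangle_\pi=\sum_{b\in\mathcal B}\pi(b)\langle h\rangle_b,$$

where the index $t$ is suppressed. The function $G_t$ need not come from a causal model. However, $\log G_t\in V$, and $\langle1\rangle_a\le1$ by the inequality of arithmetic and geometric means.

*Step 2: design.* Choose a distribution $\pi=\pi_t$ on $\mathcal B$ and functions $w_a$, $a\in\mathcal B$, as in Lemma 6. In particular, the $w_a$ are bounded and satisfy $\langle w_au\rangle_\pi=\langle ru\rangle_a$ for all $u\in V$.

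*Step 3: correction.* Draw $A_t$ from $\pi_t$, observe $Z_t$, and record

$$Y_t(a)=\langle r\rangle_a+w_a(Z_t)-\langle w_a\rangle_\pi\qquad(a\in\mathcal B). \tag{5}$$

The estimator is $\hat\mu(a)=n^{-1}\sum_{t\le n}Y_t(a)$.

**Theorem 4.** *Assume (A1)–(A3), and let $\xi>0$. With probability at least $1-3Ne^{-\xi}$,*

$$\max_{a\in\mathcal B}|\hat\mu(a)-\mu(a)|\le\varepsilon(n):=8\sqrt{\frac{D\xi}{n}}+\frac{128\,DL(\log|\Theta|+\xi)}{n}.$$

A proof is given in Section 5.4. Formula (5) is a one-step correction in the sense of semiparametric estimation (Bickel et al., 1993). It removes the error of $G_t$ to first order, so the number of candidate graphs enters only the term of order $1/n$.

The strategy of Theorem 1 combines this estimator with phased elimination, as used for linear bandits (Lattimore and Szepesvári, 2020, Chapter 22). Put $\xi=\log(3NT^2)$ and $\mathcal B_0=\mathcal A$. In phase $i=0,1,\dots$, run the estimator afresh on $\mathcal B_i$ for $2^i$ rounds, and set

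$$\mathcal B_{i+1}=\Big\{a\in\mathcal B_i:\ \hat\mu(a)\ge\max_{b\in\mathcal B_i}\hat\mu(b)-2\varepsilon(2^i)\Big\}. \tag{6}$$

The procedure stops after $T$ rounds in total.

### 3.3 Computation

Our results concern the number of experiments. The strategy involves sums over $\Theta$ and $\mathcal Z$ and does not run in polynomial time. Some such cost is to be expected. A Boolean circuit with gates of fan-in two is a model with $d=2$. If $\mathcal A$ consists of all assignments to its inputs, then finding a best intervention solves circuit satisfiability, even when the model is known.

## 4 Conclusions

We have shown that causal bandits with an unknown sparse graph have polynomial regret for every family of permitted interventions, also in the presence of local hidden confounding. The governing quantity is the dimension of the joint exponential family, of order $p^{\ell(d+1)}$, and this order cannot be improved in the worst case. No part of the graph has to be identified.

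Two quantitative gaps remain. We do not know whether the factor $\log N$ is needed for exponentially large families. Moreover, the bounds match only once $T$ exceeds $D$ by a factor of about $p^4$. Continuous variables are not covered by our proofs.

## 5 Derivations and proofs

We first reduce the problem to finitely many models (Section 5.1), then construct the design (Section 5.2) and control the average $G_t$ (Section 5.3). The theorems follow in Sections 5.4–5.6.

### 5.1 Approximation by finitely many models

**Lemma 5.** *There is a finite set $\Theta\subset\mathcal M$ that satisfies (A1) and (A2), with $D$ as in (3) and*

$$L\le c_4\,p\log(pT),\qquad\log|\Theta|\le c_4\,p\log(pT),$$

*and has the following property. For every model in $\mathcal M$, some member of $\Theta$ is within total variation distance $2/T^2$ of it under all interventions.*

**Proof.** Let $\lambda=1/(pT^2)$. Smooth a model by replacing the output of each mechanism, independently across vertices and with probability $\lambda$, by a uniformly distributed value. The additional randomness can be included in the $U_C$, so the smoothed model lies in $\mathcal M$. By coupling, each interventional distribution changes by at most $p\lambda$ in total variation.

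In a smoothed model, $(\lambda/K)^{|C|}\le Q_C\le1$. Hence (A1) holds by (2), and (A2) holds with $L=p\log(K/\lambda)$.

There are at most $p^{(d+1)p}$ choices of graph and partition. For each choice, the factors $Q_C$ form tables with at most $p(K(J+1))^m$ entries in total, whose logarithms lie in $[-\ell\log(K/\lambda),0]$. Divide this range into intervals of length at most $\lambda$. Call two smoothed models equivalent if they have the same graph and partition, and the logarithms of corresponding entries lie in the same interval. Let $\Theta$ contain one model from each class. Then

$$\log|\Theta|\le(d+1)p\log p+p\big(K(J+1)\big)^m\log\Big(1+\frac{\ell\log(K/\lambda)}{\lambda}\Big).$$

Equivalent models have log-likelihoods within $p\lambda$ of each other, so their total variation distance is at most $1-e^{-p\lambda}\le p\lambda$. The combined error is at most $2p\lambda=2/T^2$. $\square$

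### 5.2 A design with bounded weights

The classical design of Kiefer and Wolfowitz (1960) controls the variance of a linear estimator. We also need the weights to be bounded, since some outcomes may be very rare. To obtain both properties we adapt the determinant argument of Lewis (1978). Part (iii) uses a barycentric spanner (Awerbuch and Kleinberg, 2008).

**Lemma 6.** *Let the brackets be defined by a positive function $G$ with $\langle1\rangle_b\le1$ for all $b\in\mathcal B$. There are a distribution $\pi$ on $\mathcal B$ and functions $w_a$ such that, for all $a\in\mathcal B$:*

*(i) $\langle w_au\rangle_\pi=\langle ru\rangle_a$ for all $u\in V$;*

*(ii) $|w_a|\le4D$ and $\langle w_a^2\rangle_\pi\le8D$;*

*(iii) if $u\in V$ satisfies $\langle1+u\rangle_b\le1$ for all $b\in\mathcal B$, then*

$$1-\langle1+u\rangle_a\le2(D+1)\big(1-\langle1+u\rangle_\pi\big).$$

**Proof.** Restrict $V$ to $\bigcup_{b\in\mathcal B}\mathcal Z_b$. We may assume that the restriction is nonzero, since otherwise we can add the constant functions to it. Let $\varphi=(\varphi_1,\dots,\varphi_{D'})^{\mathrm T}$ be a basis, where $1\le D'\le D$. The vectors $\varphi(z)$ span $\mathbb R^{D'}$.

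For a positive semidefinite matrix $H$, define

$$F_b(H)=\Big\langle\sqrt{1+\varphi^{\mathrm T}H\varphi}-1\Big\rangle_b.$$

The set of $H$ with $F_b(H)\le1$ for all $b\in\mathcal B$ is closed and contains small multiples of the identity $I$. It is bounded because $G>0$ and the $\varphi(z)$ span. Thus $\det H$ attains its maximum on this set at a positive definite matrix. After replacing $\varphi$ by $H^{1/2}\varphi$, we may assume that the maximizer is $I$.

Put

$$s=\sqrt{1+\|\varphi\|^2},\qquad M_b=\big\langle\varphi\varphi^{\mathrm T}/s\big\rangle_b,\qquad\mathcal B^*=\{b\in\mathcal B:F_b(I)=1\}.$$

The derivative of $F_b$ at $I$ in a symmetric direction $E$ is $\frac12\operatorname{tr}(EM_b)$. For $b\in\mathcal B^*$,

$$\operatorname{tr}M_b=\langle s-1/s\rangle_b\ge\langle s-1\rangle_b=1. \tag{7}$$

We claim that there are $\lambda_b\ge0$, vanishing outside $\mathcal B^*$, with

$$\sum_b\lambda_bM_b=I. \tag{8}$$

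If not, Farkas' lemma gives a symmetric $E$ with $\operatorname{tr}E>0$ and $\operatorname{tr}(EM_b)\le0$ for all $b\in\mathcal B^*$. By (7), subtracting a small multiple of $I$ from $E$ makes the latter inequalities strict and keeps $\operatorname{tr}E>0$. For small $\tau>0$, the matrix $I+\tau E$ is then feasible and has determinant larger than one, a contradiction.

Taking traces in (8) and using (7), we find $0<\Lambda:=\sum_b\lambda_b\le D$. Let $\pi'(b)=\lambda_b/\Lambda$.

Next consider the vectors $y_b=(1-\langle1\rangle_b,\,-\langle\varphi\rangle_b)\in\mathbb R^{D'+1}$. Among them, choose a basis $y_{b_1},\dots,y_{b_h}$ of their span that maximizes the absolute determinant within that span. By Cramer's rule, each $y_a$ is a combination of these vectors with coefficients in $[-1,1]$. Let $\pi''$ be uniform on $b_1,\dots,b_h$, where $h\le D+1$. If all $y_b$ vanish, take any $\pi''$; part (iii) is then trivial.

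Set $\pi=(\pi'+\pi'')/2$. For $u=\eta^{\mathrm T}\varphi$, the number $1-\langle1+u\rangle_b$ is the inner product of $y_b$ with $(1,\eta)$. If all these numbers are nonnegative, then

$$1-\langle1+u\rangle_a\le\sum_{i=1}^h\big(1-\langle1+u\rangle_{b_i}\big)\le2(D+1)\big(1-\langle1+u\rangle_\pi\big).$$

This proves (iii).

Finally, let $g_a=\langle r\varphi\rangle_a$, so that $\|g_a\|\le\langle s\rangle_a=F_a(I)+\langle1\rangle_a\le2$. For $z\in\mathcal Z_b$ with $\lambda_b>0$, define

$$w_a(z)=\frac{\lambda_b}{\pi(b)}\cdot\frac{g_a^{\mathrm T}\varphi(z)}{s(z)},$$

and put $w_a=0$ elsewhere. By (8), $\langle w_a\varphi\rangle_\pi=\sum_b\lambda_bM_bg_a=g_a$, which is (i). Since $\lambda_b/\pi(b)\le2\Lambda\le2D$ and $\|\varphi\|\le s$, we have $|w_a|\le4D$. Since $s\ge1$,

$$\langle w_a^2\rangle_\pi\le2D\sum_b\lambda_b\,g_a^{\mathrm T}M_bg_a=2D\|g_a\|^2\le8D.\qquad\square$$

### 5.3 Accuracy of the averaged likelihood

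Define

$$\omega(u)=e^u-1-u\ge0,\qquad u_t=\log(P_0/G_t),\qquad\kappa_t=\langle\omega(u_t)\rangle_{\pi_t}.$$

By (A1), (A3) and (4), we have $u_t\in V$. The next lemma combines a standard bound for fractional posteriors (Walker and Hjort, 2001; Zhang, 2006) with a comparison of Kullback–Leibler and Hellinger distances of the kind used by Birgé and Massart (1998).

**Lemma 7.** *Assume (A1)–(A3). With probability at least $1-e^{-\xi}$,*

$$\sum_{t=1}^n\kappa_t\le10L(\log|\Theta|+\xi).$$

**Proof.** Let $\chi(v)=e^v\omega(-v)=1-e^v+ve^v\ge0$. Define $\psi(v)=\chi(v)$ for $v\ge0$ and $\psi(v)=\omega(v)$ for $v\le0$. Both pieces are convex and have value and slope zero at the origin, so $\psi$ is convex. Since $(\omega-\chi)'=-\chi\le0$ and $\omega(0)=\chi(0)$, we have $\chi\le\psi$ everywhere.

For $0<|v|\le L$, the inequality $y\coth y\le1+y$ for $y>0$ gives

$$\psi(v)\le\chi(v)+\omega(v)=v(e^v-1)=|v|\coth(|v|/4)\,(e^{v/2}-1)^2\le5L\,(e^{v/2}-1)^2.$$

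The resulting bound also holds at $v=0$.

Put $v_\theta=\log(P_\theta/P_0)$, so that $-u_t=\sum_\theta\rho_t(\theta)v_\theta$. By Jensen's inequality and (A2), pointwise on $\mathcal Z$,

$$G_t\,\omega(u_t)=P_0\,\chi(-u_t)\le P_0\sum_\theta\rho_t(\theta)\psi(v_\theta)\le5L\sum_\theta\rho_t(\theta)\big(\sqrt{P_\theta}-\sqrt{P_0}\big)^2.$$

Summing over $\mathcal Z_b$ and averaging over $b$ yields $\kappa_t\le10Lh_t$, where

$$h_t=\sum_b\pi_t(b)\sum_\theta\rho_t(\theta)\Big(1-\sum_{z\in\mathcal Z_b}\sqrt{P_\theta(z)P_0(z)}\Big).$$

Now let

$$W_t=\frac1{|\Theta|}\sum_\theta\prod_{s\le t}\Big(\frac{P_\theta(Z_s)}{P_0(Z_s)}\Big)^{1/2}.$$

By (A3), $W_t\ge1/|\Theta|$. Both $\rho_t$ and $\pi_t$ are determined by the past, and the conditional expectation of $W_t/W_{t-1}$ is $1-h_t\le e^{-h_t}$. Hence $W_t\exp(\sum_{s\le t}h_s)$ is a nonnegative supermartingale starting at one. By Markov's inequality, $\sum_{t\le n}h_t\le\log|\Theta|+\xi$ with probability at least $1-e^{-\xi}$. $\square$

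### 5.4 Proof of Theorem 4

Fix $a\in\mathcal B$ and a round $t$. Write $u=u_t$ and $\pi=\pi_t$, and let $\mathbb E_t$ and $\mathrm{Var}_t$ be conditional on the past.

*Bias.* Since $P_0=e^uG_t$ and $e^u=1+u+\omega(u)$, we have

$$\mu(a)=\langle r\rangle_a+\langle ru\rangle_a+\langle r\,\omega(u)\rangle_a,$$

$$\mathbb E_tY_t(a)=\langle r\rangle_a+\langle w_au\rangle_\pi+\langle w_a\,\omega(u)\rangle_\pi.$$

The middle terms agree by Lemma 6(i). Moreover, $\langle e^u\rangle_b=1$ implies

$$1-\langle1+u\rangle_b=\langle\omega(u)\rangle_b\ge0\qquad(b\in\mathcal B).$$

Lemma 6(iii) therefore gives $\langle\omega(u)\rangle_a\le2(D+1)\kappa_t$. Together with $|w_a|\le4D$, this shows that

$$|\mathbb E_tY_t(a)-\mu(a)|\le(6D+2)\kappa_t\le8D\kappa_t. \tag{9}$$

*Variance.* From $e^u\ge2u$ we get $e^u\le2+2\omega(u)$. By Lemma 6(ii),

$$\mathrm{Var}_t\,Y_t(a)\le\langle w_a^2e^u\rangle_\pi\le16D+32D^2\kappa_t. \tag{10}$$

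*Concentration.* We use the exponential martingale argument of Freedman (1975). The differences $\Delta_t=Y_t(a)-\mathbb E_tY_t(a)$ satisfy $|\Delta_t|\le8D$. Put

$$\gamma=\min\Big\{\frac1{8D},\sqrt{\frac{\xi}{16Dn}}\Big\}.$$

Since $e^y\le1+y+y^2$ for $|y|\le1$, the two processes $\exp\big(\pm\gamma\sum_{s\le t}\Delta_s-\gamma^2\sum_{s\le t}\mathrm{Var}_s\,Y_s(a)\big)$ are supermartingales. By Markov's inequality and (10), with probability at least $1-2e^{-\xi}$,

$$\Big|\sum_{t\le n}\Delta_t\Big|\le\gamma\Big(16Dn+32D^2\sum_{t\le n}\kappa_t\Big)+\frac\xi\gamma\le8\sqrt{Dn\xi}+8D\xi+4D\sum_{t\le n}\kappa_t.$$

We add (9), apply Lemma 7, and take a union bound over $a$. With probability at least $1-(2N+1)e^{-\xi}$, all $a\in\mathcal B$ satisfy

$$n|\hat\mu(a)-\mu(a)|\le8\sqrt{Dn\xi}+8D\xi+120\,DL(\log|\Theta|+\xi)\le n\varepsilon(n).\qquad\square$$

### 5.5 Proof of Theorem 1

Use the strategy (6) with the set $\Theta$ of Lemma 5, and suppose first that the true model lies in $\Theta$. Phase $i$ begins in round $2^i$, so there are at most $1+\log_2T\le T$ phases. Apply Theorem 4 to each completed phase, conditionally on the earlier ones. With probability at least $1-1/T$, its bound holds in all of them.

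On this event, an optimal intervention is never eliminated, and every $a\in\mathcal B_{i+1}$ satisfies $\mu^*-\mu(a)\le4\varepsilon(2^i)$. The regret in phase $i\ge1$ is thus at most

$$2^i\cdot4\varepsilon(2^{i-1})=64\sqrt{D\xi\,2^{i-1}}+1024\,DL(\log|\Theta|+\xi).$$

Phase $0$ and the complementary event contribute at most one each. Summing over $1\le i\le\log_2T$ and using $64/(\sqrt2-1)<155$, we obtain

$$\mathrm{Reg}_T\le2+155\sqrt{DT\xi}+1024\,DL(\log|\Theta|+\xi)\log_2T. \tag{11}$$

For a general model in $\mathcal M$, take its approximation from Lemma 5. Coupling round by round shows that the laws of the two histories are within $2/T$ in total variation. The mean rewards differ by at most $2/T^2$. Hence the two regrets differ by at most $2+4/T$.

Finally, $N\le(K+J)^p$ gives $\xi\le c_5\,p\log(pT)$. Inserting this and the bounds of Lemma 5 into (11) proves the theorem. $\square$

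### 5.6 Proofs of Theorem 2 and Corollary 3

The testing argument is the classical one of Auer et al. (2002). Related constructions that hide the parent set of the reward appear in Shahverdikondori et al. (2026). Here we hide a whole block together with its parents.

**Proof of Theorem 2.** Let $q=\lfloor(p+1)/2\rfloor$, so that $q\ge p/2\ge m$. All variables will take values in $\{0,1\}$. Call $X_1,\dots,X_q$ the inputs. Another $q-1$ vertices form a chain of deterministic gates, each with two parents, whose last vertex is the parity of the inputs. This vertex is the reward variable. Any remaining vertex is constant.

Consider the pairs $a=(C,S)$ of disjoint subsets of $\{1,\dots,q\}$ with $|C|=\ell$ and $|S|=\ell d$. Their number is

$$M=\binom qm\binom m\ell\ge\max\{2,(p/2m)^m\}.$$

The intervention $(C,S)$ forces the inputs in $S$ to one, leaves those in $C$ free, and forces all other inputs to zero. Let $\mathcal A$ consist of $n=\min\{N,M\}$ of these interventions, and put $\epsilon=\frac18\min\{1,\sqrt{n/T}\}$.

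In the null model, the inputs are independent fair bits. For $a=(C,S)\in\mathcal A$, we define a model $\theta_a$ by changing only the inputs in $C$. They form one block, and their parent sets partition $S$ into $\ell$ sets of size $d$. The noise of this block consists of two independent vectors $R,R'\in\{0,1\}^C$. The vector $R'$ is uniform, and

$$\mathbb P[R=y]=\begin{cases}2^{-\ell}(1+2\epsilon)&\text{if }\ell d+\sum_ky_k\text{ is odd},\\2^{-\ell}(1-2\epsilon)&\text{otherwise}.\end{cases}$$

Every proper subvector of $R$ is uniform. For $k\in C$, set $X_k=R_k$ if all parents of $k$ equal one, and $X_k=R'_k$ otherwise. This model belongs to $\mathcal M$.

We determine the law of the free inputs in $\theta_a$ under an intervention $b=(C',S')$.

- If $C'\ne C$, some vertex of $C$ is forced. Given the inputs outside $C$, the free inputs in $C$ then use a proper subvector of $R$ and some coordinates of $R'$. Hence $X_{C'}$ is uniform.
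- If $C'=C$ and $S'\ne S$, some vertex of $S$ is forced to zero. At least one coordinate of $R$ is unused, and $X_{C'}$ is again uniform.
- If $b=a$, then $X_C=R$, and the mean reward is $1/2+\epsilon$.

Thus $\theta_a$ agrees with the null model under every $b\ne a$, where the mean reward is $1/2$. Under $a$, the Kullback–Leibler divergence from the null model to $\theta_a$ is $-\frac12\log(1-4\epsilon^2)\le4\epsilon^2$.

Let $T_a$ be the number of rounds in which $a$ is chosen. Write $\mathbb P_0$ and $\mathbb P_a$ for the laws of the history and the recommendation in the two models. The chain rule and Pinsker's inequality give

$$\mathbb P_a[\hat a=a]\le\mathbb P_0[\hat a=a]+\epsilon\sqrt{2\,\mathbb E_0T_a}.$$

Averaging over $a$ and using Jensen's inequality, we find

$$\frac1n\sum_a\mathbb P_a[\hat a=a]\le\frac1n+\epsilon\sqrt{\frac{2T}n}\le\frac34.$$

Some $\theta_a$ therefore has simple regret at least $\epsilon/4$. $\square$

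**Proof of Corollary 3.** Since $T\ge p^m$, the lower bound follows from Theorem 2 and the relation between the two regrets in Section 2.2.

For the upper bound, $D\le c_6\,p^m$, and the condition on $T$ implies $p^{m+2}\log^3(pT)\le\sqrt{p^mT}$. Theorem 1 thus gives regret of order $\sqrt{p^mT\log(NT)}$. Alternatively, for $N$ arms with rewards in $[0,1]$, the strategy of Audibert and Bubeck (2009) has regret at most an absolute constant times $\sqrt{NT}$. We use whichever strategy has the smaller bound. $\square$

## References

Acharya, J., A. Bhattacharyya, C. Daskalakis, and S. Kandasamy (2018). Learning and testing causal models with interventions. In *Advances in Neural Information Processing Systems 31*.

Audibert, J.-Y. and S. Bubeck (2009). Minimax policies for adversarial and stochastic bandits. In *Proceedings of the 22nd Conference on Learning Theory*.

Auer, P., N. Cesa-Bianchi, Y. Freund, and R. E. Schapire (2002). The nonstochastic multiarmed bandit problem. *SIAM Journal on Computing 32*, 48–77.

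Awerbuch, B. and R. Kleinberg (2008). Online linear optimization and adaptive routing. *Journal of Computer and System Sciences 74*, 97–114.

Bickel, P. J., C. A. J. Klaassen, Y. Ritov, and J. A. Wellner (1993). *Efficient and Adaptive Estimation for Semiparametric Models*. Johns Hopkins University Press.

Birgé, L. and P. Massart (1998). Minimum contrast estimators on sieves: exponential bounds and rates of convergence. *Bernoulli 4*, 329–375.

Cooper, G. F. and C. Yoo (1999). Causal discovery from a mixture of experimental and observational data. In *Proceedings of the 15th Conference on Uncertainty in Artificial Intelligence*, 116–125.

Elahi, M. Q., M. Ghasemi, and M. Kocaoglu (2024). Partial structure discovery is sufficient for no-regret learning in causal bandits. arXiv:2411.04054.

Feng, S., N. Xiong, and W. Chen (2023). Combinatorial causal bandits without graph skeleton. arXiv:2301.13392.

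Freedman, D. A. (1975). On tail probabilities for martingales. *The Annals of Probability 3*, 100–118.

Hauser, A. and P. Bühlmann (2015). Jointly interventional and observational data: estimation of interventional Markov equivalence classes of directed acyclic graphs. *Journal of the Royal Statistical Society Series B 77*, 291–318. arXiv:1303.3216.

Kiefer, J. and J. Wolfowitz (1960). The equivalence of two extremum problems. *Canadian Journal of Mathematics 12*, 363–366.

Konobeev, M., J. Etesami, and N. Kiyavash (2023). Causal bandits without graph learning. arXiv:2301.11401.

Lattimore, F., T. Lattimore, and M. D. Reid (2016). Causal bandits: learning good interventions via causal inference. In *Advances in Neural Information Processing Systems 29*.

Lattimore, T. and C. Szepesvári (2020). *Bandit Algorithms*. Cambridge University Press.

Lewis, D. R. (1978). Finite dimensional subspaces of $L_p$. *Studia Mathematica 63*, 207–212.

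Lu, Y., A. Meisami, and A. Tewari (2021). Causal bandits with unknown graph structure. In *Advances in Neural Information Processing Systems 34*.

Malek, A., V. Aglietti, and S. Chiappa (2023). Additive causal bandits with unknown graph. arXiv:2306.07858.

Sawarni, A., R. Madhavan, G. Sinha, and S. Barman (2023). Learning good interventions in causal graphs via covering. arXiv:2305.04638.

Shahverdikondori, M., J. Etesami, and N. Kiyavash (2026). Graph learning is suboptimal in causal bandits. In *Proceedings of the 29th International Conference on Artificial Intelligence and Statistics*. arXiv:2510.16811.

Tian, J. and J. Pearl (2002). A general identification condition for causal effects. In *Proceedings of the 18th National Conference on Artificial Intelligence*, 567–573.

Walker, S. and N. L. Hjort (2001). On Bayesian consistency. *Journal of the Royal Statistical Society Series B 63*, 811–821.

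Yabe, A., D. Hatano, H. Sumita, S. Ito, N. Kakimura, T. Fukunaga, and K. Kawarabayashi (2018). Causal bandits with propagating inference. In *Proceedings of the 35th International Conference on Machine Learning*.

Yan, Z. and A. Tajer (2024). Linear causal bandits: unknown graph and soft interventions. In *Advances in Neural Information Processing Systems 37*.

Zhang, T. (2006). From $\varepsilon$-entropy to KL-entropy: analysis of minimum information complexity density estimation. *The Annals of Statistics 34*, 2180–2210.

Zhao, Y. and Q. Zhou (2025). Causal bandit over unknown graphs: upper confidence bounds with backdoor adjustment. arXiv:2502.02020.
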